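\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Radicals and idempotents of Green rings]{An Elementary Approach to the Radicals and Idempotents of Green Rings of Pointed Rank One Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional pointed Hopf algebra of rank one and of non-nilpotent type, with Green ring $r(H)$. Wang, Li and Zhang proved that the Jacobson radical of $r(H)$ is the kernel of the Cartan map, that this ideal is principal, and that $0$ and $1$ are the only idempotents of $r(H)$. We give a short proof of this theorem from the defining relations of $H$. Projective modules are treated by induction from the group algebra. Modulo projectives, one three-term recurrence shows that $r(H)$ is a ring of normal integer matrices. Almost split sequences, quantum traces and the general Clebsch-Gordan formulas are not needed.
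\end{abstract}
\maketitle

\section{Introduction}

In \cite{WLZ1,WLZ2}, Wang, Li and Zhang described the Green rings of the finite dimensional pointed Hopf algebras of rank one, extending work on Taft algebras and generalized Taft algebras \cite{Ci,CVZ,LZ}. For such a Hopf algebra $H$ of non-nilpotent type, their main result \cite[Theorems 6.2, 6.3 and 6.5]{WLZ2} identifies the Jacobson radical of the Green ring $r(H)$ with the kernel of the Cartan map, gives a single generator of this ideal, and shows that $r(H)$ has only the trivial idempotents.

The proof in \cite{WLZ2} first decomposes the tensor product of every pair of indecomposable modules, using \cite{WLZ1} for a Hopf quotient of nilpotent type. It then constructs dual bases of $r(H)$ from almost split sequences and reads off the multiplicity of the trivial module as a summand of $Y\otimes X^*$. This multiplicity is the input to a positivity argument of the kind used by Benson and Carlson \cite{BC}. The method was extended to other Hopf algebras in \cite{WLZ3}, by means of quantum traces and almost split sequences; see also the recent paper \cite{ZLZ}. In the nilpotent case the radical had been found by counting the simple modules of the complexified Green ring \cite[Section 5]{WLZ1}.

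In this paper, we prove the same theorem by linear algebra. From \cite{WLZ2} we keep the plan of comparing $r(H)$ with two other rings: the character ring of the group $G$ of group-like elements, and the stable Green ring, which is $r(H)$ modulo projectives. The main simplification concerns the latter. It is generated by characters of $G$ and the class $z$ of one two-dimensional module, and multiplication by $z$ has the matrix
$$z=U+aU^{\T},$$
where $U$ is a shift and $a$ is a linear character. Hence $z^{\T}=a^{-1}z$, and the stable Green ring is a commutative ring of integer matrices closed under transposition. This settles its nilpotent elements and its idempotents together. Closure under transposition is a familiar property of fusion rings (cf. \cite[Chapter 3]{EGNO}). The point here is that it can be checked on generators, with no knowledge of $Y\otimes X^*$. A second simplification is that the projective classes are induced from $G$, so that the classical tensor identity replaces all the Clebsch-Gordan formulas for them.

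Section 2 lists the indecomposable modules by a Jordan form argument. Section 3 proves the two tensor product formulas that we use. Section 4 treats the stable Green ring, and Section 5 contains the theorem. We use no result from the papers above, and prove again the few known facts that we need.

The ground field $\kk$ is algebraically closed of characteristic zero. A module is always a finite dimensional left module, and $\otimes$ means $\otimes_{\kk}$.

\section{Indecomposable representations}

Fix a finite group $G$, a central element $g\in G$ and a character $\chi:G\to\kk^{\times}$. Let $n\geq2$ be the order of $q:=\chi(g)$, and assume that $\chi^n=1$ and $g^n\neq1$. The Hopf algebra $H$ is generated by $\kk G$ and an element $y$, with
$$y^n=g^n-1,\quad yh=\chi(h)hy,\quad \Delta(y)=y\otimes g+1\otimes y,\quad \Delta(h)=h\otimes h$$
for $h\in G$. It has the basis $\{y^th\mid 0\leq t<n,\ h\in G\}$. These are the finite dimensional pointed rank one Hopf algebras of \emph{non-nilpotent type} \cite{KR}. Note that $g^n$ is central in $H$.

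The \emph{Green ring} $r(H)$ is the free abelian group on the isomorphism classes of indecomposable $H$-modules, with $[M]+[N]=[M\oplus N]$ and $[M][N]=[M\otimes N]$. Let $\PP\subseteq r(H)$ be the span of the classes of projective modules.

Let $V_i$, $i\in\Omega$, be the simple $\kk G$-modules, with $V_0$ trivial. Their classes form a basis of the character ring $R:=r(\kk G)$. Put $i$ in $\Omega_0$ if $g^n$ acts trivially on $V_i$, and in $\Omega_1$ otherwise, and write $R=R_0\oplus R_1$ accordingly. Letting $y$ act by zero on $V_i$ for $i\in\Omega_0$, we also regard $R_0$ as a subring of $r(H)$. It contains the class $a$ of the one-dimensional module $V_{\chi^{-1}}$, and $a^n=1$.

If $g$ acts on $V_i$ by the scalar $\omega$, then it acts on the simple module of class $a^t[V_i]$ by $q^{-t}\omega$. These scalars are distinct for $0\leq t<n$, so $a$ permutes the basis of $R$ in cycles of length $n$. If $V$ is a simple $\kk G$-submodule of an $H$-module, then $y^tV$ is zero or has class $a^t[V]$. Hence
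\begin{equation}\label{cyclic}
HV=V\oplus yV\oplus\cdots\oplus y^{n-1}V.
\end{equation}

For any $\kk G$-module $V$, the induced module $\Ind V:=H\otimes_{\kk G}V=\bigoplus_{t=0}^{n-1}y^tV$ is projective, since $\kk G$ is semisimple. Set $P_i:=\Ind V_i$ for $i\in\Omega$, and
$$M(k,i):=P_i/y^kP_i=V_i\oplus yV_i\oplus\cdots\oplus y^{k-1}V_i$$
for $i\in\Omega_0$ and $0\leq k\leq n$. Thus $M(0,i)=0$ and $M(n,i)=P_i$. The class of $M(k,i)$ is denoted by $M[k,i]$. The following classification is known (cf. \cite[Theorem 2.5]{WLZ1} and \cite[Theorem 2.9]{WLZ2}).

\begin{prop}\label{modules}
\begin{enumerate}
\item Each indecomposable $H$-module is isomorphic to some $P_j$ with $j\in\Omega_1$, or to some $M(k,i)$ with $i\in\Omega_0$ and $1\leq k\leq n$.
\item The modules $M(k,i)$ with $1\leq k\leq n$ are indecomposable and pairwise non-isomorphic. Those with $k<n$ are not projective.
\item For $j\in\Omega_1$ we have $P_j\cong\Ind(V_{\chi^{-1}}\otimes V_j)$.
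\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M$ be indecomposable. Being central and of finite order, $g^n$ acts on $M$ by a scalar $\lambda$, and then $y^n$ acts by $\lambda-1$.

If $\lambda\neq1$, then $y$ is invertible on $M$ and permutes cyclically the $n$ eigenspaces of $g$, which belong to the $n$-th roots of $\lambda$. For any one of them, say $W$, we get $M=\bigoplus_{t=0}^{n-1}y^tW\cong\Ind W$. As $M$ is indecomposable, $W$ is a simple $\kk G$-module.

If $\lambda=1$, let $k\leq n$ be minimal with $y^kM=0$. Choose a simple $\kk G$-submodule $V\cong V_i$ with $y^{k-1}V\neq0$, so that $HV\cong M(k,i)$ by \eqref{cyclic}. Choose a $\kk G$-complement $C$ of $y^{k-1}V$ in $M$. Then
$$N=\{v\in M\mid y^tv\in C\ \text{for}\ 0\leq t<k\}$$
is an $H$-submodule of codimension at most $k\dim V=\dim HV$. Every non-zero submodule of $HV$ meets $HV\cap\ker y=y^{k-1}V$ non-trivially, whereas $N\subseteq C$. So $N\cap HV=0$. It follows that $M=HV\oplus N$, and hence $M=HV$.

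(2) Since $y$ is nilpotent on $M(k,i)$, each non-zero direct summand contributes a non-zero summand to $M(k,i)/yM(k,i)\cong V_i$. So $M(k,i)$ is indecomposable. This quotient determines $i$, and the dimension then determines $k$. For $k<n$, the surjection from the indecomposable module $M(n,i)$ onto $M(k,i)$ cannot split.

(3) As $y$ is invertible on $P_j$, we have $P_j=\bigoplus_{t=0}^{n-1}y^t(yV_j)\cong\Ind(yV_j)$.
\end{proof}

\section{Two Clebsch-Gordan formulas}

In this section, we multiply by induced modules and by $M(2,0)$. Restriction is a ring homomorphism $\Res:r(H)\to R$, and induction is an additive map $\Ind:R\to r(H)$. By Proposition \ref{modules}, every indecomposable projective module is induced, so $\PP=\Ind(R)$. For $b\in R$ we have
\begin{equation}\label{resind}
\Res\Ind(b)=\sigma b,\quad\text{where}\quad\sigma:=1+a+\cdots+a^{n-1}.
\end{equation}
The first formula is the usual tensor identity for induced modules.

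\begin{lem}\label{projection}
For $x\in r(H)$ and $b\in R$, we have
$$x\Ind(b)=\Ind(\Res(x)b)=\Ind(b)\,x.$$
In particular, $\PP$ is an ideal contained in the center of $r(H)$.
\end{lem}

\begin{proof}
Let $M$ be an $H$-module and $V$ a $\kk G$-module. The inclusion of $M\otimes V$ in $M\otimes\Ind V$ extends to an $H$-linear map $\Ind(M\otimes V)\to M\otimes\Ind V$. For $u\in M$, $v\in V$ and $0\leq t<n$, we have
$$y^t(u\otimes v)\equiv u\otimes y^tv\quad\text{modulo}\quad\bigoplus_{s<t}M\otimes y^sV.$$
So the map is surjective, and it is bijective by dimension. The same argument, with the leading term $y^tv\otimes g^tu$ of $y^t(v\otimes u)$, gives $\Ind(V\otimes M)\cong(\Ind V)\otimes M$.
\end{proof}

Put $m_k:=M[k,0]$ and $z:=m_2$, so that $m_0=0$, $m_1=1$ and $m_n=\Ind(1)$. The second formula is the one in \cite[Proposition 4.1]{WLZ1}; for Taft algebras see \cite{Ci,CVZ}. The vector $\zeta$ below also occurs in \cite[Lemma 3.2]{WLZ1}, where it serves to show that a sequence is almost split.

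\begin{lem}\label{recurrence}
\begin{enumerate}
\item $M[k,i]=[V_i]m_k=m_k[V_i]$ for $i\in\Omega_0$ and $1\leq k\leq n$.
\item $zm_k=m_{k+1}+am_{k-1}$ for $1\leq k<n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $y$ acts on $V_i\otimes M(k,0)$ as $1\otimes y$, and on $M(k,0)\otimes V_i$ as a non-zero multiple of $y\otimes1$. So both modules have the form $HV$, with $V\cong V_i$, $y^{k-1}V\neq0$ and $y^kV=0$.

(2) Let $u$ and $v$ be $G$-invariant generators of $M(2,0)$ and $M(k,0)$. Put $\xi=u\otimes v$, $\eta=yu\otimes v$ and $c_t=1+q^{-1}+\cdots+q^{1-t}$. Since $gy^tv=q^{-t}y^tv$, induction on $t\geq1$ gives
$$y^t\eta=yu\otimes y^tv,\qquad y^t\xi=u\otimes y^tv+c_ty^{t-1}\eta.$$
These formulas show that $\xi$ and $\eta$ generate $M(2,0)\otimes M(k,0)$. So do $\xi$ and $\zeta:=y\xi-c_k\eta$, because $c_k\neq0$ for $1\leq k<n$. The formulas also give $y^{k+1}\xi=0$ and $y^{k-1}\zeta=0$. As $G$ fixes $\xi$ and acts on $\zeta$ through $\chi^{-1}$, we obtain a surjection
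$$M(k+1,0)\oplus\bigl(V_{\chi^{-1}}\otimes M(k-1,0)\bigr)\longrightarrow M(2,0)\otimes M(k,0).$$
Both sides have dimension $2k$.
\end{proof}

\begin{cor}\label{commutative}
We have $r(H)=R_0[z]+\PP$, and $r(H)$ is commutative.
\end{cor}

\begin{proof}
By Lemma \ref{recurrence}, the subring $R_0[z]$ is commutative and contains every $M[k,i]$. The other indecomposable classes lie in $\PP$, which is central.
\end{proof}

\section{Stable Green rings}

We now pass to the \emph{stable Green ring} $r_{st}(H):=r(H)/\PP$, keeping the same notation for elements. Here $m_0=m_n=0$. By Proposition \ref{modules} and Lemma \ref{recurrence} (1), the elements $[V_i]m_k$ with $i\in\Omega_0$ and $1\leq k<n$ form a $\mathbb{Z}$-basis of $r_{st}(H)$, and this basis contains $1$.

\begin{prop}\label{stable}
The ring $r_{st}(H)$ has no non-zero nilpotent elements, and its only idempotents are $0$ and $1$.
\end{prop}

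\begin{proof}
Declare the above basis orthonormal, and identify each element of $r_{st}(H)$ with the integer matrix of multiplication by it. We claim that this ring of matrices is closed under transposition. By Corollary \ref{commutative}, it suffices to consider the generators $[V_i]$, $i\in\Omega_0$, and $z$.

From $\Hom_G(V_i\otimes V_j,V_l)\cong\Hom_G(V_j,V_i^*\otimes V_l)$ we get $[V_i]^{\T}=[V_i^*]\in R_0$. In particular, $a^{\T}=a^{-1}$. Let $U$ be the shift $[V_i]m_k\mapsto[V_i]m_{k+1}$. It commutes with $a$, and its transpose is $[V_i]m_k\mapsto[V_i]m_{k-1}$. By Lemma \ref{recurrence} (2),
$$z=U+aU^{\T},\quad\text{so}\quad z^{\T}=U^{\T}+a^{-1}U=a^{-1}z.$$
This proves the claim.

Since $r_{st}(H)$ is commutative, all its elements are now normal matrices. A normal nilpotent matrix is zero. A normal idempotent $E$ is an orthogonal projection, and applying it to the basis vector $1$ gives
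$$\|E\cdot1\|^2+\|(1-E)\cdot1\|^2=1.$$
Both terms are non-negative integers, so $E=0$ or $E=1$.
\end{proof}

\section{Jacobson radicals and idempotents}

Let $\phi:r(H)\to G_0(H)$ be the natural homomorphism onto the Grothendieck ring, which sends a module to the sum of its composition factors. The \emph{Cartan map} is $\phi|_{\PP}$. As in \cite{WLZ2}, let $\PP^{\perp}=\{x\in r(H)\mid(x,\PP)=0\}$, where $([X],[Y])=\dim\Hom_H(X,Y^*)$.

When $Y$ runs over the indecomposable projective modules, $Y^*$ runs over the injective hulls $I(L)$ of the simple modules $L$. Moreover, $\dim\Hom_H(X,I(L))$ is the multiplicity of $L$ as a composition factor of $X$. Therefore
\begin{equation}\label{perp}
\PP^{\perp}=\ker\phi.
\end{equation}
We can now prove the theorem of Wang, Li and Zhang.

\begin{thm}\label{main}
\begin{enumerate}
\item $J(r(H))=\ker(\phi|_{\PP})=\PP\cap\PP^{\perp}$, and this ideal is generated by $\theta:=(1-a)M[n,0]$.
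\item The only idempotents of $r(H)$ are $0$ and $1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider the ideal $K:=\PP\cap\ker\Res$. Lemma \ref{projection} gives $K^2=0$. The quotient $r(H)/K$ embeds in $r_{st}(H)\times R$. The first factor is reduced by Proposition \ref{stable}, and the second is reduced because it is a ring of $\kk$-valued functions on $G$. Thus $K$ is the nilradical of $r(H)$. In a finitely generated commutative $\mathbb{Z}$-algebra the nilradical is the Jacobson radical, so $K=J(r(H))$.

In view of \eqref{perp}, it remains to prove that
$$\theta\,r(H)\subseteq\ker(\phi|_{\PP})\subseteq K\subseteq\theta\,r(H).$$
The first inclusion holds because $\theta\in\PP$, $\phi(m_n)=\phi(\sigma)$ and $(1-a)\sigma=0$. The second holds because $\kk G$ is semisimple, so that $\Res$ factors through $\phi$.

For the third, let $\Ind(b)\in K$. Then $\sigma b=0$ by \eqref{resind}. This says that the coefficients of $b$ sum to zero along each cycle of $a$ on the basis of $R$. Hence $b=(1-a)(b_0+b_1)$ for some $b_0\in R_0$ and $b_1\in R_1$. By Proposition \ref{modules} (3), $\Ind((1-a)b_1)=0$. Lemma \ref{projection} now gives
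$$\Ind(b)=\Ind((1-a)b_0)=(1-a)b_0\Ind(1)=\theta b_0.$$

(2) Let $E$ be an idempotent. By Proposition \ref{stable}, after replacing $E$ by $1-E$ if necessary, we have $E\in\PP$, say $E=\Ind(b)$. Using Lemma \ref{projection}, \eqref{resind} and $\sigma^2=n\sigma$, we find for every $t\geq1$ that
$$E=E^t\Ind(b)=\Ind(\sigma^tb^{t+1})=n^{t-1}\Ind(\sigma b^{t+1}).$$
So $E$ is divisible by every power of $n\geq2$ in the free abelian group $r(H)$, and $E=0$.
\end{proof}

\begin{rem}
The proof did not need the following structural results of \cite{WLZ2}, but they can be read off from the same lemmas.
\begin{enumerate}
\item For $j\in\Omega_1$, a non-zero submodule of $P_j$ contains one of the non-isomorphic simple $\kk G$-modules $y^tV_j$, hence all of them. So $P_j$ is simple. By Proposition \ref{modules} (3) and \eqref{resind}, two such modules $P_j$ and $P_l$ are isomorphic exactly when $[V_j]$ and $[V_l]$ lie in the same cycle of $a$. With Proposition \ref{modules}, this is \cite[Theorem 2.9]{WLZ2}.
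\item The simple $H$-modules therefore restrict to the linearly independent classes $[V_i]$, $i\in\Omega_0$, and $\sigma[V_j]$, one for each cycle in $\Omega_1$. So $r(H)/\PP^{\perp}\cong G_0(H)\cong R_0\oplus\sigma R_1$, which is \cite[Proposition 5.2]{WLZ2}.
\item Lemma \ref{projection} contains the decompositions of $P_l\otimes P_j$ and $M(k,i)\otimes P_j$ in \cite[Propositions 3.3 and 3.4]{WLZ2}.
\item The Green ring of $\overline{H}=H/(g^n-1)$ is the span of the $M[k,i]$. Hence $r(H)=r(\overline{H})+\PP$, and $r(\overline{H})\cap\PP$ is the span of the $M[n,i]$. This is the description of $r(H)$ as a quotient of $r(\overline{H})\oplus\PP$ in \cite[Theorem 4.3]{WLZ2}.
\end{enumerate}
\end{rem}

\end{document}
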